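\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
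\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Rk}{\operatorname{Rk_f}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\J}{\operatorname{J}}
\newcommand{\Jn}{\operatorname{J_{nor}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\overline{H}}

\begin{document}

\title[Optimal Jordan constants]
{Optimal Jordan constants for connected automorphism groups of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Meng and Zhang proved that the groups $\Aut_0(X)$, where $X$ is a projective variety of dimension $n$, have a common Jordan constant. We determine the least such constant for every $n$: it is $12^n$ for $n\le 22$ and $(n+2)!/\gcd(2,n)$ for $n\ge 23$. If the abelian subgroups are required to be normal, it is $60^n$ for $n\le 144$ and $(n+3)!/\gcd(2,n)$ for $n\ge 145$. In both cases the extremal variety is unique: it is $(\PP^1)^n$ in the first range and the smooth quadric in the second. The same bounds hold for every connected Lie group of biholomorphisms of a connected complex manifold of dimension $n$.
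\end{abstract}

\maketitle

\section{Introduction}

Varieties are irreducible and defined over an algebraically closed field $k$ of characteristic zero.
For a group $G$, let $\J(G)$ be the least number $J$ (possibly infinite) such that each finite subgroup of $G$ contains an abelian subgroup of index at most $J$. One calls $G$ {\it Jordan} when $\J(G)$ is finite. This is the convention of \cite{MZ}; in \cite{PS}, $\J(G)$ is called the weak Jordan constant. Asking for {\it normal} abelian subgroups gives a second constant $\Jn(G)$. Finally, $\Rk(G)$ is the least $r$ such that each finite abelian subgroup of $G$ can be generated by $r$ elements.

S.~Meng and D.-Q.~Zhang \cite{MZ} proved that $\Aut(X)$ is Jordan for every projective variety $X$, and that for the neutral component $\Aut_0(X)$ the constants are bounded in terms of $n=\dim X$ alone. Their estimates \cite[Theorems 1.4 and 3.13]{MZ} are
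$$\J(\Aut_0(X))\le \mathrm{S}(t)\cdot (t^t)^{(4n+t+\mathrm{N}(t))\cdot t^t},\qquad \Rk(\Aut_0(X))\le 4n+t+\mathrm{N}(t).$$
Here $t=4n^2$, and every connected semisimple group of dimension $\le t$ has Jordan constant $\le \mathrm{S}(t)$ and embeds in $\GL_{\mathrm{N}(t)}$. These bounds are not claimed to be sharp, which leaves the following question.

\begin{question}\label{Q}
How large can $\J(\Aut_0(X))$, $\Jn(\Aut_0(X))$ and $\Rk(\Aut_0(X))$ be when $\dim X=n$? Which varieties have the largest Jordan constants?
\end{question}

The results of \cite{MZ} have been carried over to positive characteristic by F.~Hu \cite{Hu}, to compact K\"ahler varieties by J.~H.~Kim \cite{Ki}, and to Fujiki's class $\mathcal{C}$ in \cite{MPZ}; see the survey \cite{LMZ}. For connected compact complex manifolds of dimension $n$, V.~L.~Popov \cite[Theorem 7]{Po} obtained
$$\Jn(\Aut_0(X))\le \Jn(\GL_N(\C)),\qquad N=(2n^2+n)(2^{2n^2+n}+10).$$
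Exact values are known for general linear groups. M.~J.~Collins \cite{Co07} computed $\Jn(\GL_m(\C))$ for all $m$; it equals $(m+1)!$ for $m\ge 71$. Y.~Prokhorov and C.~Shramov \cite[\S 2]{PS} computed $\J(\GL_m(\C))$ for $m\le 5$.

We answer Question \ref{Q} in all dimensions, and we do not need $X$ to be projective. For $n\ge 1$, put $\eps_n=\gcd(2,n)$ and
$$\Phi(n)=\begin{cases}12^n,& n\le 22,\\ (n+2)!/\eps_n,& n\ge 23,\end{cases}
\qquad
\Psi(n)=\begin{cases}60^n,& n\le 144,\\ (n+3)!/\eps_n,& n\ge 145.\end{cases}$$
Let $Q^n\subset\PP^{n+1}$ be the smooth quadric. Our main results are as follows.

\begin{theorem}\label{thvar}
Let $G$ be a connected algebraic group acting faithfully on a variety $X$ of dimension $n\ge 1$; for instance, $X$ is projective and $G=\Aut_0(X)$. Then
$$\J(G)\le\Phi(n),\qquad \Jn(G)\le\Psi(n),\qquad \Rk(G)\le 2n.$$
For every $n$, each bound is attained by $\Aut_0(X)$ for a smooth projective $X$. Moreover:
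\begin{itemize}
\item[(1)] $\J(G)=\Phi(n)$ if and only if $X\cong(\PP^1)^n$ (when $n\le 22$) or $X\cong Q^n$ (when $n\ge 23$), and $G=\Aut_0(X)$.
\item[(2)] $\Jn(G)=\Psi(n)$ if and only if $X\cong(\PP^1)^n$ (when $n\le 144$) or $X\cong Q^n$ (when $n\ge 145$), and $G=\Aut_0(X)$.
\end{itemize}
\end{theorem}

We deduce this from an analytic statement, which has no compactness or K\"ahler hypothesis. In particular it gives the optimal constant in Popov's theorem quoted above.

\begin{theorem}\label{than}
Let $G$ be a connected real Lie group acting smoothly and faithfully by biholomorphisms on a connected complex manifold $X$ of dimension $n\ge1$. Then $\J(G)\le\Phi(n)$, $\Jn(G)\le\Psi(n)$ and $\Rk(G)\le 2n$. If the first (resp.\ second) inequality is an equality, then $X$ is biholomorphic to the manifold in Theorem \ref{thvar} (1) (resp.\ (2)), and $G$ contains a compact real form of $\Aut_0(X)$.
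\end{theorem}

\begin{remark}
As in \cite{Po}, we first replace $G$ by a maximal compact subgroup. The key Lemma \ref{key} attaches a flag manifold to each simple factor, in such a way that the dimensions add up to at most $n$. It also keeps track of the centre. This is necessary, since a spin group can have a much larger constant $\Jn$ than the corresponding orthogonal group.

We then bound the constants of a simple group by the dimension of its flag manifold. For classical groups we use the reduction to primitive linear groups, as B.~Weisfeiler \cite{We} and Collins \cite{Co07} do. A similar competition between powers of $60$ and factorials occurs in G.~R.~Robinson's work \cite{Rb} on linear groups. The results quoted in Lemmas \ref{facts} and \ref{excfacts} rely on the classification of finite simple groups. The bound for $\Rk$ is much easier and does not use them; compare \cite{KZ} for rationally connected varieties.
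\end{remark}

For a projective variety $X$, let $\ell(X)$ be the supremum of $[H:H\cap\Aut_0(X)]$ over the finite subgroups $H\le\Aut(X)$. It is finite by \cite[Lemma 2.5 and Remark 2.6]{MZ}. We obtain a sharp form of \cite[Theorem 1.6]{MZ}.

\begin{corollary}\label{thaut}
Let $X$ be a projective variety of dimension $n\ge1$. Then $\J(\Aut(X))\le \Phi(n)\cdot\ell(X)$. Equality occurs in every dimension.
\end{corollary}

\section{Preliminary results}

\begin{setup}
In this section, linear groups are taken over $\C$. We write $Z(G)$, $G^{(1)}$ and $G_0$ for the centre, the commutator subgroup and the neutral component of $G$. The alternating and symmetric groups are $\Alt_m$ and $\Sym_m$; other finite simple groups are named as in \cite{At}. The $p$-part of an integer $N$ is $N_p$. The image of $H\le\GL_m$ in $\PGL_m$ is $\bH$.

A positive sequence $f$ is {\it log-convex} if $f(e+1)/f(e)$ is non-decreasing. Such a sequence takes its maximum on an interval at an endpoint. If also $f(0)=1$, then $f(a)f(b)\le f(a+b)$. Products and maxima of log-convex sequences are log-convex.
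\end{setup}

\begin{definition}
A finite group $H\le\GL_m$ (or its image $\bH$) is {\it primitive} if there is no decomposition of $\C^m$ into a direct sum of two or more non-zero subspaces permuted by $H$. Such a group is irreducible. We set
$$c(m)=\sup |\bH|,\qquad w(m)=\sup \J(H),$$
where $H$ runs over the finite primitive subgroups of $\GL_m$.
\end{definition}

The next lemma will often be used without comment.

\begin{lemma}\label{easy}
Let $\J^*$ be either $\J$ or $\Jn$.
\begin{itemize}
\item[(1)] If $G_1$ is a subgroup of $G$, or a quotient of $G$ by a finite group, then $\J^*(G_1)\le\J^*(G)$.
\item[(2)] $\J^*(G_1\times G_2)\le\J^*(G_1)\J^*(G_2)$.
\item[(3)] If $N$ is a torsion-free normal subgroup of $G$, then $\J^*(G)\le\J^*(G/N)$.
\item[(4)] If $G_1\le G$, then $\J(G)\le[G:G_1]\J(G_1)$.
\item[(5)] If $H\le\GL_m$ is finite, then $\J(H)=\J(\C^*H)$. So $\J(H)$ depends only on $\bH$.
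\item[(6)] (Chermak--Delgado) $\Jn(G)\le\J(G)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1)--(4) follow from the definitions. For (5), apply (1) and (2) to $\C^*\times H\to\C^*H$. For (6), see \cite[Theorem 1.41]{Is}.
\end{proof}

\begin{lemma}\label{num}
Let $n,a,b\ge1$.
\begin{itemize}
\item[(1)] $\Phi(n)$ is the larger of the two distinct numbers $12^n$ and $(n+2)!/\eps_n$. Likewise $\Psi(n)$ is the larger of the two distinct numbers $60^n$ and $(n+3)!/\eps_n$.
\item[(2)] $\Phi(n+1)\ge12\,\Phi(n)$ and $\Psi(n+1)\ge60\,\Psi(n)$.
\item[(3)] $\Phi(a)\Phi(b)\le\Phi(a+b)$, strictly if $a+b\ge23$. Likewise $\Psi(a)\Psi(b)\le\Psi(a+b)$, strictly if $a+b\ge145$.
\end{itemize}
\end{lemma}

\begin{proof}
The log-convex sequence $(n+2)!/12^n$ has the values $0.5$, $0.56\ldots$, $1.12\ldots$, $2.34\ldots$ at $n=1,21,22,23$. The log-convex sequence $(n+3)!/60^n$ has the values $0.4$, $0.62\ldots$, $1.52\ldots$, $3.76\ldots$ at $n=1,143,144,145$. This gives (1). We have $\Phi(n+1)/\Phi(n)\ge(n+3)/2>12$ for $n\ge23$, and $\Psi(n+1)/\Psi(n)\ge(n+4)/2>60$ for $n\ge145$. So (2) holds, strictly for $n\ge22$ and $n\ge144$ respectively.

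For (3), let $a\le b$. If $a\le22$ (resp.\ $a\le144$), apply (2) $a$ times. Otherwise
$$\frac{\Phi(a+b)}{\Phi(b)}\ge\frac{(b+3)^a}{2}>(a+2)!,\qquad\text{resp.}\qquad \frac{\Psi(a+b)}{\Psi(b)}\ge\frac{(b+4)^a}{2}>(a+3)!,$$
which proves (3).
\end{proof}

The next two lemmas collect the classification results that we use.

\begin{lemma}\label{facts}
The following hold.
\begin{itemize}
\item[(1)] (\cite[Theorem A]{Co08}) We have $c(m)\le(m+1)!$, with these exceptions:
$$\begin{array}{lll}
c(2)=60,& c(3)=360,& c(4)=c(5)=25920,\\
c(6)=6531840,& c(7)=1451520,& c(8)=348364800,\\
c(9)=4199040,& c(12)=448345497600.&
\end{array}$$
\item[(2)] (\cite[\S 2]{PS}) $\J(\GL_m)=12,72,960,960$ for $m=2,3,4,5$. Also $\Jn(\GL_2)=60$.
\item[(3)] (\cite{HM}, \cite{At}) A finite non-abelian simple irreducible subgroup of $\PGL_6$ is isomorphic to one of
$$\Alt_5,\ \Alt_6,\ \Alt_7,\ L_2(7),\ L_2(11),\ L_2(13),\ L_3(4),\ U_3(3),\ U_4(2),\ U_4(3),\ J_2.$$
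For $\PGL_8$ the list is
$$\Alt_6,\ \Alt_8,\ \Alt_9,\ L_2(7),\ L_2(8),\ L_2(17),\ L_3(4),\ S_6(2),\ O_8^+(2).$$
In the last case the subgroup is conjugate to the image of $W(E_8)^{(1)}$, where $W(E_8)\le\GL_8$ is the Weyl group.
\item[(4)] Let $S\le\PGL_m$ be a finite non-abelian simple irreducible subgroup.
\begin{itemize}
\item[(a)] (Schur) If $S\cong\Alt_l$ with $l\ge25$, then $m\ge l-1$, with equality only for the standard representation.
\item[(b)] (\cite{At}) If $S$ is sporadic, then $|\Aut S|<10^{54}$, and either $|\Aut S|<24!$ or $m\ge783$.
\item[(c)] (The table of \cite{LaS}) Let $S$ be of Lie type, coming from a simple algebraic group of rank $l$, with parameter $q$. (For the Suzuki and Ree groups the field has $q^2$ elements; the Tits group is included.) Then $q^l\le\max\{2m+1,27\}$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{lemma}\label{excfacts}
Let $S$ be an adjoint simple algebraic group of exceptional type, of rank $r$ and with Weyl group $W$.
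\begin{itemize}
\item[(1)] Let $M$ be a maximal closed subgroup of positive dimension which contains no maximal torus of $S$. Then $[M:M_0]\le24$, or $S=E_8$ and $M\cong\PGL_2\times\Sym_5$.
\item[(2)] Let $H\le S$ be a finite subgroup lying in no proper closed subgroup of positive dimension. Then $|H|\le36^r|W|$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) is read off from the list in \cite[Theorem 1 and Corollary 2]{LS04}.

(2) By the theorems of Alekseevskii and Borovik (\cite{Al}, \cite{Bv}; see also \cite[\S 2.2]{Li}), either $H$ is almost simple, or it lies in one of
$$2^3.\SL_3(2)<G_2,\qquad 3^3.\SL_3(3)<F_4,\qquad 3^{3+3}.\SL_3(3)<E_6,$$
$$5^3.\SL_3(5),\quad 2^{5+10}.\SL_5(2),\quad (\Alt_5\times\Alt_6).2^2<E_8.$$
The finite non-abelian simple subgroups $H_1$ of $S$ are known (\cite{GR}, \cite[Theorem 2]{LS99}; the table is reproduced in \cite[Chapter 1]{Li}). All of them satisfy $|\Aut H_1|\le|\Aut O_8^+(2)|=1045094400$, and for $S=G_2$ they satisfy $|\Aut H_1|\le|\Aut U_3(3)|=12096$. Now $36^r|W|$ equals $15552$ for $G_2$, exceeds $1.9\cdot10^9$ for the other types, and exceeds $10^{21}$ for $E_8$. So (2) holds in every case.
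\end{proof}

Collins bounds the order of a primitive group, whereas we need to bound $\J$. The first step is a variant of the classical fact that the order of a finite group divides $b!$, where $b$ is the largest order of an abelian subgroup.

\begin{lemma}\label{sylow}
Let $H\le\GL_m$ be finite, with $m\ge2$, and let $N=|\bH|$. Then:
\begin{itemize}
\item[(1)] $\J(H)\le\max\{m!,\,N/(m+1)\}$.
\item[(2)] $\J(H)\le (m!)_p\cdot N/N_p$ for each prime $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace $H$ by $\C^*H\cap\SL_m$. The scalars in $H$ then form a cyclic group $Z$ of order $m$. Let $b$ be the maximum of $|A/Z|$ over abelian subgroups $A\supseteq Z$, so that $\J(H)=N/b$. Let $P$ be a Sylow $p$-subgroup of $H$. It contains the $p$-part $Z_p$ of $Z$, and $|P/Z_p|=N_p$. In a suitable basis $P$ is monomial, and its diagonal subgroup has index at most $(m!)_p$. Hence $b\ge N_p/(m!)_p$, which is (2).

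For (1), we may assume $b\le m$. Let $A$ be a maximal abelian normal subgroup of $P$. It is its own centralizer in $P$, and $|A/Z_p|=p^e\le b$. Thus $P/A$ acts faithfully on $A$, fixing $Z_p$ pointwise. Its image in $\Aut(A/Z_p)$ stabilizes a chain of subgroups with quotients of order $p$, so has order at most $p^{e(e-1)/2}$. The kernel embeds in $\Hom(A/Z_p,Z_p)$, which has order at most $b$ and is trivial if $p\nmid m$. Therefore $N_p\le p\cdot p^2\cdots p^e$ if $p\nmid m$, and $N_p\le b\cdot p\cdot p^2\cdots p^e$ if $p\mid m$.

Write $m=q_1\cdots q_\nu$, where the $q_i$ are powers of distinct primes. Multiplying over $p$ gives
$$\J(H)=N/b\le m^{\nu-1}\prod_{q\le m,\ q\text{ a prime power}}q.$$
It remains to see that the integers in $[2,m]$ which are not prime powers have product at least $m^{\nu-1}$. This is trivial for $\nu=1$. For $\nu=2$ they include $m$, and for $\nu\ge3$ they include $m/q_1,\dots,m/q_\nu$.
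\end{proof}

The following is standard Clifford theory.

\begin{lemma}\label{cliff}
Let $H\le\GL_m$ be finite and primitive, with $m\ge2$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\C^m=\C^a\otimes\C^b$ with $a,b\ge2$, and $\bH\le\Gamma_1\times\Gamma_2$ for finite primitive groups $\Gamma_1\le\PGL_a$ and $\Gamma_2\le\PGL_b$.
\item[(b)] $\C^m=(\C^a)^{\otimes t}$ with $a,t\ge2$, and $\bH\le\Gamma\wr\Sym_t$ for a finite primitive $\Gamma\le\PGL_a$.
\item[(c)] $m=p^t$ with $p$ prime, and $|\bH|$ divides $p^{2t}|\Sp_{2t}(p)|$.
\item[(d)] $S\le\bH\le\Aut S$ for a non-abelian simple irreducible subgroup $S\le\PGL_m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E\le H$ be the preimage of a minimal normal subgroup of $\bH$. By primitivity, $\C^m$ is an isotypic $E$-module, and $Z(E)$ is scalar. If $E$ is reducible, we get the tensor decomposition in (a). Suppose $E$ is irreducible. If $\overline{E}$ is an elementary abelian $p$-group, then the commutator is a symplectic form on it, $|\overline{E}|=m^2$, and $\overline{E}$ is its own centralizer in $\bH$. This gives (c). Otherwise $\overline{E}\cong S^t$ with $S$ non-abelian simple, which gives (b) for $t\ge2$ and (d) for $t=1$. The groups $\Gamma_1,\Gamma_2,\Gamma$ are primitive, because a direct sum decomposition permuted by one of them induces a decomposition permuted by $H$.
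\end{proof}

The factor $\eps_n$ in our theorems requires a gap below Collins' maximum $(m+1)!$.

\begin{lemma}\label{gap}
Let $H\le\GL_m$ be finite and primitive, with $m\ge24$ and $|\bH|>m!$. Then $\bH$ is conjugate to the image of $\Alt_{m+1}$ or $\Sym_{m+1}$ under the standard representation $\rho$ of degree $m$.
\end{lemma}

\begin{proof}
Lemma \ref{facts} (1) gives $c(a)\le6^4(a+1)!$ and $c(a)\le a^{3a}$ for $a\ge2$. Recall also that $m^{m/2}\le m!$. We go through Lemma \ref{cliff}.

In case (a), and in case (b) with $t=2$ (where we put $b=a$), we have $a+b+1\le m/2+3\le m-9$. Hence
$$|\bH|\le2c(a)c(b)\le2\cdot6^8(a+b+1)!\le m!.$$
In case (b) with $t\ge3$, we have $t+3a\le a^t/2$ since $a^t\ge24$. So $|\bH|\le t!\,c(a)^t\le m^{t+3a}\le m!$. In case (c), we have $2t+3\le m/2$, so $|\bH|\le m^{2t+3}\le m!$. Thus (d) holds. By Lemma \ref{facts} (4b), $S$ is not sporadic.

Suppose $S$ is of Lie type, with $q$ and $l$ as in Lemma \ref{facts} (4c), and let $h$ be the Coxeter number. The algebraic group has dimension $l(h+1)$. By the order formulas, the group of inner-diagonal automorphisms of $S$ has order at most $q^{l(h+1)}$. Its index in $\Aut S$, which counts field and graph automorphisms, is at most $q^l$. Hence
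$$|\bH|\le q^{l(h+2)}\le(2m+1)^{h+2}.$$
Moreover $l\le\log_2(2m+1)$, since either $q\ge2$ or $l\le4$. If $m<64$, then $l\le6$ and $h\le12$; and $(2m+1)^{14}\le m!$, by induction from $49^{14}<24!$. If $m\ge64$, then $h+2\le4l\le m/2$, and $(2m+1)^{m/2}\le(m/3)^m\le m!$. Both cases are impossible.

So $S\cong\Alt_l$ with $l\ge m+1$. By Lemma \ref{facts} (4a), $l=m+1$ and $S$ acts through $\rho$. Its normalizer in $\PGL_m$ embeds in $\Aut S$, so it is the image of $\Sym_{m+1}$.
\end{proof}

\begin{lemma}\label{wbound}
We have
$$w(m)\le\begin{cases}
8\cdot12^{m-2}&\text{for }3\le m\le12,\\
11\cdot12^{m-3}&\text{for }7\le m\le23,\\
m!&\text{for }m\ge13,\\
m!/2&\text{for }m\ge24.
\end{cases}$$
\end{lemma}

\begin{proof}
Lemmas \ref{facts} (1) and \ref{sylow} (1) give $w(m)\le m!$ for $m=10,11$ and for $m\ge13$. They also give
$$w(7)\le181440,\qquad w(9)\le419904,\qquad w(12)\le34488115200.$$
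These three numbers are less than $11\cdot12^{m-3}$. So is $m!$ for $7\le m\le23$, as one checks at the two endpoints. Lemma \ref{facts} (2) covers $m=3,4,5$. Let $H\le\GL_m$ be finite and primitive; the cases $m\ge24$, $m=6$ and $m=8$ remain.

Let $m\ge24$. A non-scalar element and the scalars generate an abelian group, so $\J(H)\le|\bH|/2$. If $|\bH|>m!$, then Lemma \ref{gap} gives
$$\J(H)\le\J(\Sym_{m+1})\le(m+1)!/2^{\lfloor(m+1)/2\rfloor}\le m!/2.$$

Let $m=6$. Only cases (a) and (d) of Lemma \ref{cliff} occur. In case (a), $\J(H)\le12\cdot72$. In case (d) we use Lemmas \ref{facts} (3) and \ref{sylow}. If $S=U_4(3)$, then $3^6$ divides $|\bH|$, so $\J(H)\le c(6)/81=80640$. If $S=J_2$, then $2^7$ divides $|\bH|$, so $\J(H)\le|\Aut J_2|/8=151200$. Otherwise $|\Aut S|\le241920$ and $\J(H)\le34560$. All these numbers are below $8\cdot12^4=165888$.

Let $m=8$. In cases (a) and (b), $\J(H)$ is at most $12\cdot960$ and $6\cdot12^3$ respectively. In case (c), Lemma \ref{sylow} (2) with $p=2$ gives $\J(H)\le2^7\cdot2835$. In case (d), $|\Aut S|\le1451520$ unless $S=O_8^+(2)$. In that case we may take $S$ to be the image of $W(E_8)^{(1)}$. Its normalizer in $\PGL_8$ is finite and primitive, and contains $W(E_8)/\{\pm1\}$, which has order $c(8)$. So the two groups are equal, and $\J(H)\le\J(W(E_8))$. The reflections in eight orthogonal roots generate an abelian subgroup of $W(E_8)$ of index $696729600/2^8=2721600$. All these numbers are below $11\cdot12^5=2737152$.
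\end{proof}

\begin{lemma}\label{class}
The following bounds hold.
\begin{itemize}
\item[(1)] For $m\ge3$,
$$\J(\GL_m)\le\max\{8\cdot12^{m-2},\,m!\},\qquad \Jn(\GL_m)\le\max\{60^{m-1}/8,\,(m+1)!\}.$$
\item[(2)] For $m\ge7$, we have $\J(\GL_m)\le\max\{11\cdot12^{m-3},\,m!\}$ and
$$\J(\SO_m)\le\max\{11\cdot12^{m-3},\,m!/\eps_m\}.$$
\item[(3)] For $m\ge7$, we have $\Jn(\SO_m)\le\max\{60^{m-2}/4,\,(m+1)!/\eps_m\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H\le\GL_m$ be finite. Choose a decomposition $\C^m=V_1\oplus\dots\oplus V_s$ into non-zero subspaces permuted by $H$, with $s$ maximal. Then the stabilizer of $V_i$ acts primitively on $V_i$. Let $m_i=\dim V_i$, and let $\Pi\le\Sym_s$ be the group of permutations induced by $H$. The elements acting by a scalar on each $V_i$ form a normal abelian subgroup. Together with Lemma \ref{easy}, this gives
\begin{equation}\label{blocks}
\J(H)\le|\Pi|\prod_i w(m_i),\qquad \Jn(H)\le|\Pi|\prod_i c(m_i).
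\end{equation}
Set $f(0)=g(0)=1$ and, for $e\ge1$,
$$f(e)=\max\{12^e,(e+1)!\},\qquad g(e)=\max\{60^e,(e+2)!\}.$$
Both sequences are log-convex. By Lemmas \ref{facts} and \ref{wbound}, $w(a)\le f(a-1)$ and $c(a)\le g(a-1)$ for all $a\ge1$. Hence
\begin{equation}\label{convex}
\J(H)\le s!\,f(m-s),\qquad \Jn(H)\le s!\,g(m-s),
\end{equation}
and the right-hand sides are log-convex in $s$.

(1) For $s=1$, use Lemmas \ref{wbound} and \ref{facts} (1). For $2\le s\le m$, it suffices to evaluate \eqref{convex} at $s=2$ and $s=m$.

(2) Lemma \ref{wbound} covers $s=1$. For $2\le s\le m-1$, we claim that
$$\J(H)\le\max\{11\cdot12^{m-3},\,12(m-1)!\}.$$
This is enough, since $12(m-1)!$ is at most $11\cdot12^{m-3}$ for $7\le m\le23$, and at most $m!/2$ for $m\ge24$. If $s\ge3$, the claim follows by evaluating \eqref{convex} at $s=3$ and $s=m-1$. Let $s=2$, and let $a\le b$ be the two dimensions, so $b\ge4$. If $b\ge13$, then \eqref{blocks} gives
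$$\J(H)\le2f(a-1)\,b!\le2(b+1)^{a-1}b!\le2(m-1)!.$$
If $a<b\le12$, then $\Pi$ is trivial and $\J(H)\le12^{a-1}\cdot8\cdot12^{b-2}=8\cdot12^{m-3}$. If $a=b\le12$, then $\J(H)\le2\cdot64\cdot12^{m-4}<11\cdot12^{m-3}$. This proves the claim.

Let $s=m$. Then $\J(H)\le|\Pi|\le m!$. It remains to prove $\J(H)\le m!/2$ when $m$ is even, $H\le\SO_m$ and $\Pi=\Sym_m$. The kernel $D$ of $H\to\Pi$ acts on $V_i$ by a character $\chi_i$. Since $\Pi=\Sym_m$, the $\chi_i$ are either all equal or pairwise distinct. If they are equal, then $D$ is central, and $D$ together with one more element generates an abelian subgroup of index at most $m!/2$. If they are distinct, then for each $i$ there is exactly one $i'$ such that $V_{i'}$ is not orthogonal to $V_i$; it is given by $\chi_{i'}=\chi_i^{-1}$. The permutation $i\mapsto i'$ commutes with $\Sym_m$, so it is trivial. Thus, in an orthonormal basis, $H$ consists of signed permutation matrices of determinant $1$. The group of all such matrices has order $2^{m-1}m!$ and contains $(\Z/4)^{m/2}$. So $\J(H)\le m!/2$.

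(3) Let $H\le\SO_m$. If $s\ge3$, then \eqref{convex} gives
$$\Jn(H)\le\max\{6g(m-3),\,m!\}=\max\{60^{m-2}/10,\,m!\}.$$
Let $s=2$, with $a\le b$ as above. If $b\le58$, then $c(a)\le60^{a-1}$ and $c(b)\le60^{b-1}/8$, so $\Jn(H)\le60^{m-2}/4$. If $b\ge59$, then
$$\Jn(H)\le2g(a-1)(b+1)!\le2(b+2)^{a-1}(b+1)!\le2\cdot m!\le(m+1)!/2.$$
Finally let $s=1$, so that $\Jn(H)\le|\bH|$. For $7\le m\le23$ we have $c(m)\le60^{m-2}/4$. For $m\ge24$ we may assume $|\bH|>m!$. By Lemma \ref{gap}, $H\le\C^*\rho(\Sym_{m+1})$ in a suitable basis, and $H^{(1)}=\rho(\Alt_{m+1})$. The latter group has only one invariant quadratic form up to a scalar, so $H\le\{\pm1\}\cdot\rho(\Sym_{m+1})$. For even $m$, the determinant of $\pm\rho(\sigma)$ is the sign of $\sigma$. Hence $|\bH|\le(m+1)!/\eps_m$.
\end{proof}

\begin{lemma}\label{spin}
Let $m\ge3$ and $u=\lfloor(m-1)/2\rfloor$. Then $\J(\Spin_m)\le2^u\J(\SO_m)$ and $\Jn(\Spin_m)\le2^{m-1}\Jn(\SO_m)$.
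\end{lemma}

\begin{proof}
A finite abelian group $A\le\SO_m$ can be diagonalized in $\SL_m$. So $A/A^2$ is an $\mathbb{F}_2$-vector space of dimension at most $m-1$. Commutators of lifts to $\Spin_m$ define an alternating form on it. A maximal isotropic subspace has codimension at most $u$, and its preimage in $\Spin_m$ is abelian. This gives the first bound. For the second, use the characteristic subgroup $A^2$ of $A$, whose preimage is also abelian.
\end{proof}

The smallest representations of the exceptional groups are mostly too large for Lemma \ref{class} to be useful. We argue instead by induction over maximal subgroups.

\begin{lemma}\label{exc}
Let $S$ be a connected linear algebraic group of rank $r\le8$, with Weyl group $W$. Then $\J(S)\le36^r|W|$.
\end{lemma}

\begin{proof}
We use induction on $\dim S$. By Lemma \ref{easy} (1)--(3), we may assume that $S$ is almost simple and simply connected. For the classical types, Lemmas \ref{facts} (2), \ref{class} and \ref{spin} give the following bounds.
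\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
type&$A_r$&$C_r$, $r\ge2$&$B_r$, $r\ge3$&$D_r$, $r\ge4$\\
\hline
bound for $\J(S)$&$12^r$&$12^{2r-1}$&$2^r\,12^{2r-1}$&$2^{r-1}12^{2r-2}$\\
\hline
$|W|$&$(r+1)!$&$2^r\,r!$&$2^r\,r!$&$2^{r-1}r!$\\
\hline
\end{tabular}
\end{center}
The assertion follows in these cases from $4^r\le12\cdot r!$.

Let $S$ be exceptional and $H\le S$ finite. If the image of $H$ in $S/Z(S)$ lies in no proper closed subgroup of positive dimension, then $[H:H\cap Z(S)]\le36^r|W|$ by Lemma \ref{excfacts} (2). Otherwise $H\le M$, where $M/Z(S)$ is a maximal closed subgroup of positive dimension in $S/Z(S)$. Let $T'$ be a maximal torus of $M_0$, let $r'=\dim T'$, and let $W'$ be the Weyl group of $M_0$. Put $i=[M:M_0Z(S)]$. By Lemma \ref{easy} and induction,
$$\J(H)\le i\cdot\J(M_0\times Z(S))\le i\cdot36^{r'}|W'|.$$
If $r'=r$, then $M=M_0N_M(T')$ by the conjugacy of maximal tori, so $i\,|W'|=|N_M(T')/T'|\le|W|$. If $r'<r$, then $i\le36^{r-r'}$ by Lemma \ref{excfacts} (1). Also $|W'|\le|W|$, since $W'$ embeds in $N_S(T')/C_S(T')$, which is a subquotient of $W$. In both cases $\J(H)\le36^r|W|$.
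\end{proof}

\section{Proof of Theorems}

We first prove Theorem \ref{than}, and then deduce Theorem \ref{thvar} and Corollary \ref{thaut}.

\begin{setup}\label{setup3}
We recall some facts about a compact connected Lie group $K$ with Lie algebra $\fk$.
\begin{itemize}
\item[(1)] The product map $Z(K)_0\times K_1\times\dots\times K_s\to K$ is surjective with finite kernel, where the $K_i$ are the almost simple normal subgroups. So $\J(K)\le\prod\J(K_i)$ and $\Jn(K)\le\prod\Jn(K_i)$.
\item[(2)] For $\xi\in\fk$, the centralizer $K_\xi$ is connected; we denote its Lie algebra by $\fk_\xi$. These centralizers form finitely many conjugacy classes. The group $K_\xi^{(1)}$ is connected and semisimple, and $K/K_\xi$ is a flag manifold.
\item[(3)] Let $K$ be almost simple of rank $r$. The least complex dimension $\delta$ of a flag manifold $K/K_\xi$ with $\xi\ne0$ is as follows; in particular $\delta\ge r$.
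\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$A_r$&$B_r$, $C_r$&$D_r$, $r\ge4$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\
\hline
$r$&$2r-1$&$2r-2$&$5$&$15$&$16$&$27$&$57$\\
\hline
\end{tabular}
\end{center}
For $\fk=\so_m$ with $m\ge9$, the only flag manifold of dimension $\delta=m-2$ is $Q^{m-2}$.
\item[(4)] A finite abelian subgroup $A\le K$ normalizes a maximal torus $T$, by \cite{BS}. The group $A\cap T$ is generated by $\dim T$ elements. The group $A/(A\cap T)$ lies in the Weyl group, so it has a faithful representation of degree $\Rank K^{(1)}$. Hence
$$\Rk(K)\le\dim Z(K)+2\Rank K^{(1)}.$$
\end{itemize}
\end{setup}

\begin{lemma}\label{simple}
Let $K$ be a compact connected almost simple Lie group. Let $\xi\in\fk$ be such that $K_\xi^{(1)}$ contains no non-trivial normal subgroup of $K$, and put $d=\dim_\C K/K_\xi$. Then
$$\Rank K\le d,\qquad \J(K)\le\Phi(d),\qquad \Jn(K)\le\Psi(d).$$
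If $d>1$ and $\J(K)=\Phi(d)$ (resp.\ $\Jn(K)=\Psi(d)$), then $\fk\cong\so_{d+2}$ and $d\ge23$ (resp.\ $d\ge145$).
\end{lemma}

\begin{proof}
The hypothesis forces $\xi\ne0$, so $d\ge\delta\ge\Rank K$. We use Lemma \ref{num} throughout.

For type $A_1$ we have $d=1$, and Lemma \ref{facts} (2) applies. For types $A_r$ and $C_r$ with $r\ge2$, the universal cover of $K$ embeds in $\GL_{\delta+1}$. So $\J(K)<\Phi(\delta)$ and $\Jn(K)<\Psi(\delta)$ by Lemma \ref{class} (1).

For the exceptional types we have the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\
\hline
$36^r|W|\le$&$15552$&$2\cdot10^{9}$&$1.2\cdot10^{14}$&$3\cdot10^{17}$&$2\cdot10^{21}$\\
\hline
$60^{\delta/2}\ge$&$27000$&$2\cdot10^{13}$&$1.6\cdot10^{14}$&$10^{23}$&$10^{50}$\\
\hline
\end{tabular}
\end{center}
By Lemma \ref{exc}, $\J(K)<60^{\delta/2}<12^\delta$. By Lemma \ref{easy} (6), $\Jn(K)<60^\delta$.

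There remains $K=\Spin(m)/C$ with $m\ge7$ and $C$ central. Let $z$ generate the kernel of $\Spin(m)\to\SO(m)$. If $z\in C$, all the assertions follow from Lemma \ref{class} (2), (3) and $d\ge m-2$. For $m=8$, triality reduces every non-trivial $C$ to this case. So we may assume that $z\notin C$, and that $C$ is trivial if $m=8$.

View $\xi$ as a skew-symmetric operator on $\R^m$, and let $t$ be the dimension of its kernel. Then
$$\fk_\xi=\mathfrak{u}_{a_1}\oplus\dots\oplus\mathfrak{u}_{a_l}\oplus\so_t,\qquad 2(a_1+\dots+a_l)+t=m.$$
If $t\ge3$, then $K_\xi^{(1)}$ contains the image of $\Spin(t)$, and hence the image of $z$, contrary to the hypothesis. So $t\le2$ and $\dim\fk_\xi\le\lfloor m/2\rfloor^2$. With $u=\lfloor(m-1)/2\rfloor$, this means $d\ge u(u+1)/2$. If $m=8$ and $d=6$, then $\fk_\xi=\mathfrak{u}_4$. A triality automorphism of $K=\Spin(8)$ carries this to $\mathfrak{u}_1\oplus\so_6$, which has just been excluded. Thus $e:=d-(m-2)$ satisfies $e\ge1$ for $m=7,8$, and $e\ge u(u-3)/2\ge u/2$ for $m\ge9$.

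In all cases $2^u<12^e$. Lemmas \ref{spin} and \ref{class} therefore give
$$\J(K)\le2^u\,\Phi(m-2)<12^e\,\Phi(m-2)\le\Phi(d).$$
For $m=7,8$, they give $\Jn(K)\le2^{7}\cdot60^{m-2}/4<60^{m-1}\le\Psi(d)$. For $m\ge9$, we have $2^{m-1}\le2\cdot4^u<60^{u/2}\le60^e$, so $\Jn(K)<60^e\,\Psi(m-2)\le\Psi(d)$.
\end{proof}

The next lemma is a form of the principal cross-section theorem for moment maps (cf.~\cite{LMTW}). We include a proof of the version that we need.

\begin{lemma}\label{moment}
Let $K$ be a compact connected semisimple Lie group with complexification $L$. Let $R\le L$ be an algebraic subgroup with Lie algebra $\fr$. Then there is $\xi\in\fk$ such that
$$[\fk_\xi,\fk_\xi]\subseteq\fr,\qquad \dim_\R K/K_\xi\le\dim_\R L/R,$$
and such that $K$ acts transitively on $L/R$ if equality holds.
\end{lemma}

\begin{proof}
By Chevalley's theorem, $Y=L/R$ is an orbit in the projective space of an $L$-module. Restrict a $K$-invariant Fubini--Study form to $Y$, and identify $\fk$ with its dual by an invariant inner product. We get a real-analytic equivariant moment map $\mu:Y\to\fk$. The orthogonal complement of the image of $d\mu_y$ is the Lie algebra of the stabilizer $K_y$.

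Let $U\subseteq Y$ be the dense open set on which the adjoint orbit of $\mu(y)$ has the largest dimension. Take $y\in U$, put $\eta=\mu(y)$, and let $\mathfrak{c}$ be the centre of $\fk_\eta$. The map
$$\fk_\eta^\perp\times\fk_\eta\to\fk,\qquad (a,b)\mapsto\operatorname{Ad}(\exp a)(\eta+b)$$
is a local diffeomorphism at the origin. For small $b$, the centralizer of $\eta+b$ is $\fk_\eta\cap\fk_b$. By maximality, $\mu$ therefore maps a neighbourhood of $y$ into the submanifold defined by $b\in\mathfrak{c}$. So the image of $d\mu_y$ lies in $\fk_\eta^\perp\oplus\mathfrak{c}$, which is orthogonal to $[\fk_\eta,\fk_\eta]$. Hence $K_\eta^{(1)}$ fixes $y$.

Choose points $y_j\in U$ converging to the base point of $Y$. After passing to a subsequence, $K_{\mu(y_j)}=g_jK_\xi g_j^{-1}$ for a fixed $\xi$ and a convergent sequence $g_j\in K$. Conjugating $\xi$, we may assume $g_j\to1$. Then $K_\xi^{(1)}$ fixes the base point, so it lies in $R$. Finally, $\dim_\R K/K_\xi\le\dim_\R Ky_j\le\dim_\R Y$. If equality holds, then $Ky_j$ is open and compact, so it is all of $Y$.
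\end{proof}

We come to the key lemma. The complexification of $K$ need not act on $X$, so we work with vector fields.

\begin{lemma}\label{key}
Let a compact connected Lie group $K$ act smoothly and faithfully by biholomorphisms on a connected complex manifold $X$ of dimension $n$. Put $K'=K^{(1)}$, and let $L$ be its complexification. Then there is $\xi$ in the Lie algebra $\fk'$ of $K'$ such that:
\begin{itemize}
\item[(1)] $(K'_\xi)^{(1)}$ contains no non-trivial normal subgroup of $K$.
\item[(2)] $\dim_\R Z(K)+2\dim_\C K'/K'_\xi\le2n$.
\item[(3)] If $\dim_\C K'/K'_\xi=n$, then $K=K'$, and $X$ is $K$-equivariantly biholomorphic to a flag manifold of $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $x$ on a principal orbit. Every stabilizer contains a conjugate of $K_x$. As the action is faithful, $K_x$ contains no non-trivial normal subgroup of $K$.

Let $\fz$ and $\fl$ be the Lie algebras of $Z(K)$ and $L$, and let $I$ be the complex structure of $X$. The vector fields $\eta_X$ induced by $\eta\in\fk$ preserve $I$. So, up to the usual sign,
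$$\zeta+\eta+i\eta'\ \longmapsto\ \zeta_X+\eta_X+I\eta'_X\qquad(\zeta\in\fz,\ \eta,\eta'\in\fk')$$
is a homomorphism from the real Lie algebra $\fz\oplus\fl$ to the vector fields on $X$. Let $\fh$ be the subalgebra of elements whose field vanishes at $x$. It has real codimension at most $2n$, and $\fh\cap\fl$ is a complex subspace. By the choice of $x$, $\fh\cap\fz=0$. So $\fh$ projects isomorphically onto a real subalgebra $\fh_1$ of $\fl$, and $[\fh_1,\fh_1]=[\fh,\fh]\subseteq\fh\cap\fl$.

Let $R\le L$ be the smallest algebraic subgroup whose Lie algebra $\fr$ contains $\fh_1$. By \cite[Corollary 7.9]{Bo}, $[\fr,\fr]$ is the complex span of $[\fh_1,\fh_1]$. Thus $[\fr,\fr]\subseteq\fh$. Apply Lemma \ref{moment} to $K'$ and $R$ to get $\xi$. Since $[\fk'_\xi,\fk'_\xi]$ is semisimple and lies in $\fr$, it lies in $[\fr,\fr]\subseteq\fh$. So $(K'_\xi)^{(1)}\le K_x$, which proves (1). Moreover
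$$\dim_\R K'/K'_\xi\le\dim_\R L/R\le\dim_\R\fl-\dim_\R\fh\le2n-\dim_\R\fz,$$
which is (2).

In case (3), $\fz=0$ and all these inequalities are equalities. So $\fh=\fr$, and $K$ is transitive on $L/R$. In particular $R$ is parabolic and $\fk+\fh=\fl$. Evaluation at $x$ is a complex linear isomorphism $\fl/\fh\to T_xX$. Hence $Kx$ is open and compact, so $Kx=X$. The group $K_x$ normalizes $\fh$, so it lies in $K\cap R$. The latter group is connected and has the same Lie algebra as $K_x$, so $K_x=K\cap R$. We obtain an equivariant diffeomorphism $L/R\to X$. Its differential at the base point is the above isomorphism, so it is biholomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{than}]
Let $K$ be a maximal compact subgroup of $G$. It is connected, and every finite subgroup of $G$ is conjugate into it \cite[Chapter XV, Theorem 3.1]{Ho}. So $G$ and $K$ have the same three constants.

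Let $K_1,\dots,K_s$ be the almost simple factors of $K$, and write the element of Lemma \ref{key} as $\xi=\xi_1+\dots+\xi_s$. Let $d_i$ be the complex dimension of $K_i/(K_i)_{\xi_i}$, and put $d=\sum d_i$. A normal subgroup of $K_i$ is normal in $K$, so Lemma \ref{simple} applies to each pair $(K_i,\xi_i)$. By \ref{setup3} (4) and Lemma \ref{key} (2),
$$\Rk(K)\le\dim_\R Z(K)+2d\le2n.$$
If $s=0$, then $K$ is abelian and we are done. Otherwise, \ref{setup3} (1) and Lemmas \ref{simple} and \ref{num} give
$$\J(K)\le\prod_i\J(K_i)\le\prod_i\Phi(d_i)\le\Phi(d)\le\Phi(n).$$

Suppose $\J(K)=\Phi(n)$. Then $d=n$, so $X$ is a flag manifold of $L$ by Lemma \ref{key} (3). Also $\J(K_i)=\Phi(d_i)$ for all $i$. If $n\le22$, then all $d_i$ equal $1$ by Lemma \ref{simple}. So $K$ has $n$ factors of type $A_1$, and $X\cong(\PP^1)^n$. If $n\ge23$, then $s=1$ by Lemma \ref{num} (3). So $\fk\cong\so_{n+2}$ by Lemma \ref{simple}, and $X\cong Q^n$ by \ref{setup3} (3). In both cases $K$ is a compact real form of $\Aut_0(X)$.

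The argument for $\Jn$ is the same, with $\Psi$, $144$ and $145$ in place of $\Phi$, $22$ and $23$.
\end{proof}

The examples below show that the bounds are attained.

\begin{lemma}\label{examples}
The following hold over $k$.
\begin{itemize}
\item[(1)] For $X=(\PP^1)^n$, we have $\J(\Aut(X))\ge12^n\,n!$ and
$$\J(\Aut_0(X))\ge12^n,\qquad \Jn(\Aut_0(X))\ge60^n,\qquad \Rk(\Aut_0(X))\ge2n.$$
\item[(2)] For $X=Q^n$ with $n\ge14$, we have $\J(\Aut(X))\ge(n+2)!$ and
$$\J(\Aut_0(X))\ge(n+2)!/\eps_n,\qquad \Jn(\Aut_0(X))\ge(n+3)!/\eps_n.$$
\end{itemize}
\end{lemma}

\begin{proof}
(1) The group $\Aut_0(X)=\PGL_2(k)^n$ has index $n!$ in $\Aut(X)$. It contains $(\Z/2)^{2n}$, and also $\Alt_5^n$, which has no non-trivial normal abelian subgroup. Let $A$ be an abelian subgroup of $\Alt_5\wr\Sym_n\le\Aut(X)$, and consider an $A$-orbit consisting of $a$ factors. The image of $A$ in $\Alt_5\wr\Sym_a$ permutes these factors regularly, and its intersection with $\Alt_5^a$ projects injectively to the first factor. So this image has order at most $5a\le5^a$. Hence $|A|\le5^n$, which gives both bounds for $\J$.

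(2) Put $m=n+2$. Then $\Aut(X)=\mathrm{O}_m(k)/\{\pm1\}$, and $\Aut_0(X)$ has index $\eps_n$ in it. The standard representation embeds $\Sym_{m+1}$ in $\Aut(X)$. So $\Aut_0(X)$ contains $\Sym_{m+1}$ for odd $n$, and $\Alt_{m+1}$ for even $n$. This gives the bound for $\Jn$.

Let $\Sigma$ be the group of signed permutation matrices, of order $2^m\,m!$. Both bounds for $\J$ follow once we show $\J(\Sigma/\{\pm1\})\ge m!$. So let $A\le\Sigma$ contain $-1$, with $A/\{\pm1\}$ abelian; we must show $|A|\le2^m$. Let $2a_1,\dots,2a_l$ be the sizes of the $A$-orbits on the signed basis vectors, so $\sum a_j=m$. On each orbit, $Z(A)$ induces a semiregular permutation group. If $A$ is abelian, this gives $|A|\le\prod2a_j\le2^m$.

Otherwise $A^{(1)}=\{\pm1\}$, and the commutator makes $A/Z(A)$ a symplectic space over $\mathbb{F}_2$, of order $4^t$ with $t\ge1$. Every irreducible constituent of $k^m$ then has dimension $2^t$, so $2^t$ divides each $a_j$. The group $A$ induces a non-abelian group on each orbit, so $Z(A)$ is not transitive there. Thus $Z(A)$ induces a group of order at most $a_j$ on the $j$-th orbit, and $a_j\le2^{a_j/2}$ because $a_j$ is even. Since $m\ge16$, we get $|A|\le4^t\,2^{m/2}\le m^2\,2^{m/2}\le2^m$.
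\end{proof}

\begin{proof}[Proof of Theorem \ref{thvar}]
First let $k=\C$. Theorem \ref{than}, applied to the smooth locus of $X$, gives the three bounds. Suppose that one of the first two is an equality. Then the smooth locus is compact, so it equals $X$. By GAGA, $X$ is isomorphic as a variety to $(\PP^1)^n$ or $Q^n$, as specified in (1) or (2). The algebraic subgroup $G$ of $\Aut_0(X)$ contains a compact real form, so $G=\Aut_0(X)$.

For general $k$, let $H\le G$ be finite. The group $G$, the variety $X$, the action and the elements of $H$ are defined over an algebraically closed subfield $k_0$ of finite transcendence degree. Embed $k_0$ in $\C$. The action remains faithful after base change, so the three bounds hold for $H$. If $G$ attains one of the first two bounds, choose $H$ attaining it. The description of $X$ and $G$ over $\C$ then descends to the algebraically closed field $k_0$, and so holds over $k$. The converse implications, and the sharpness of all three bounds, follow from Lemma \ref{examples}.
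\end{proof}

\begin{proof}[Proof of Corollary \ref{thaut}]
The inequality follows from Theorem \ref{thvar} and Lemma \ref{easy} (4). We have $\ell((\PP^1)^n)\le n!$ and $\ell(Q^n)\le\eps_n$. So, by Lemma \ref{examples}, equality holds for $(\PP^1)^n$ when $n\le22$ and for $Q^n$ when $n\ge23$.
\end{proof}

\begin{remark}
Popov \cite[\S 7]{Po} asks for the Jordan constants of the compact simple Lie groups. For orthogonal groups, Lemmas \ref{class} and \ref{examples} give
$$\J(\SO(m))=m!/\eps_m\quad(m\ge25),\qquad \Jn(\SO(m))=(m+1)!/\eps_m\quad(m\ge147).$$
We also get $\J(\GL_m(\C))=m!$ for $m\ge24$. The upper bound is Lemma \ref{class} (2). For the lower bound, take $(\Z/l)\wr\Sym_m$ with $l\ge m!$. An abelian subgroup not contained in $(\Z/l)^m$ meets $(\Z/l)^m$ in a subgroup of index at least $l$, so every abelian subgroup has index at least $m!$.
\end{remark}

We end with the optimal form of \cite[Corollary 3.14]{MZ}.

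\begin{corollary}\label{corbir}
Every connected algebraic subgroup $G$ of $\Bir(X)$, where $X$ is a variety of dimension $n\ge1$, satisfies $\J(G)\le\Phi(n)$, $\Jn(G)\le\Psi(n)$ and $\Rk(G)\le2n$. If one of the first two bounds is attained, then $X$ is rational, and the subgroups attaining it form a single conjugacy class in $\Bir(X)$.
\end{corollary}

\begin{proof}
By Weil's regularization theorem (see \cite[Theorem 1]{Ro}), $G$ acts regularly and faithfully on a birational model of $X$. Apply Theorem \ref{thvar} to this model.
\end{proof}

\end{document}
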